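\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\codim}{codim}
\newcommand{\kk}{\mathbf k}
\newcommand{\m}{\mathfrak m}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\XX}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}

\title{Equations of the graphs given by general Hilbert--Burch matrices}
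\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I\subset\kk[x_1,\dots,x_n]$ be the height two perfect ideal defined by a general $m\times(m-1)$ matrix whose columns have arbitrary degrees at most $a$, in characteristic zero. For $m>C(n)a^n$ we determine the equations of the Rees algebra of $I$, that is, of the graph of the rational map given by $I$. Apart from the syzygies of $I$, they have bidegrees $(0,n)$ and $(1,n)$, and they are given by a determinantal formula. Moreover, $I^j$ has a linear resolution for every $j\ge n$. This extends the equations that Morey and Ulrich found for linear matrices. For equal column degrees it is enough that $m>C(n)a^{n-1}$, and this is optimal up to the constant. As an application, we find the equations of the Rees algebra of $N$ general points in the plane for a set of integers $N$ of density one.
\end{abstract}

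\maketitle

\section{Introduction}

This paper concerns the implicit equations of rational maps whose base locus is arithmetically Cohen--Macaulay of codimension two. Let $\kk$ be an algebraically closed field of characteristic zero, and let $R=\kk[x_1,\dots,x_n]$ with $n\ge2$. Forms $f_1,\dots,f_m\in R$ of degree $d$, with $m>n$, define an ideal $I$ and a rational map $\phi:\PP^{n-1}\dashrightarrow\PP^{m-1}$.

\begin{question}\label{q}
\begin{enumerate}[(a)]
\item Which equations define the closures of the image and of the graph of $\phi$?
\item What are the Betti numbers of the powers of $I$?
\end{enumerate}
\end{question}

The coordinate ring of the graph is the Rees algebra $R[It]$. So part (a) asks for generators of the kernel $\cJ$ of
\[
B=R[T_1,\dots,T_m]\longrightarrow R[It],\qquad T_r\mapsto f_rt .
\]
This ideal is bigraded by the degrees in $x$ and in $T$, and its elements of $x$-degree zero define the image.

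Suppose that $I$ is perfect of height two. It is then generated by the maximal minors of an $m\times(m-1)$ matrix $\varphi$ with column degrees $d_1,\dots,d_{m-1}$. The entries $l_1,\dots,l_{m-1}$ of $[T_1\cdots T_m]\varphi$ define the symmetric algebra and lie in $\cJ$. When $\varphi$ is linear and $I$ satisfies the condition $G_n$, Morey and Ulrich \cite{MU} proved that $\cJ$ is generated by the $l_k$ and the $n\times n$ minors of $(\partial l_k/\partial x_\alpha)$. Later work weakens $G_n$ \cite{CPW} or allows one nonlinear column \cite{KPU11,BM}. With two or more nonlinear columns, the descriptions known to us require $n=2$ \cite{Bus,KPU17,Mad} or $m=n+1$ \cite{KM,We,CPU}, and they are complete only for special degrees. For instance, Kim and Mukundan \cite{KM}, whose work is our starting point, answer Question \ref{q}(a) for general $4\times3$ matrices in three variables with column degrees $(1,2,q)$. The $T$-degrees of their equations go up to $3q+2$.

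We allow any number of variables and any column degrees. We show that the answer becomes uniform once there are enough generators. Let $\chi_j$ be the Hilbert polynomial of $I^j(jd)$. It depends only on $n$ and the degrees, by the explicit formula \eqref{chi}.

\begin{thmA}[Theorem \ref{main}]
There is a constant $C$, depending only on $n$, with the following property. Let $\varphi$ be general with column degrees $d_k\le a$, and suppose that some column degree occurs at least $Ca^{n-1}$ times. Then $\cJ$ is minimally generated by $l_1,\dots,l_{m-1}$ and by the following forms, which are given by the determinantal formula \eqref{glambda}:
\[
\def\arraystretch{1.4}
\begin{array}{c|c}
\text{bidegree}&\text{number of elements}\\ \hline
(0,n)&\binom{m+n-1}{n}-\chi_n(0)\\ \hline
(1,n)&\beta
\end{array}
\]
Let $\ell$ be the number of linear columns. Then $\beta=n\chi_n(0)-\chi_n(1)-\ell\binom{m+n-2}{n-1}$ if $\ell<n$, and $\beta=0$ if $\ell\ge Ca^{n-1}$.
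\end{thmA}

The hypothesis holds whenever $m>Ca^n$. Thus, for given $n$ and $a$, the theorem covers all but finitely many sequences of column degrees. The order $a^{n-1}$ cannot be lowered. If all columns have degree $a$ and $n<m\le a^{n-1}+n-1$, then $\cJ$ needs a generator of $T$-degree larger than $n$ (Proposition \ref{sharp}). The constant $C$ can be computed from the proof, but it is very large, and the case $m=n+1$ of \cite{KM} is not covered. For the remaining values of $\ell$ we describe the minimal generators but have no closed formula for $\beta$.

Our second result answers Question \ref{q}(b) in the same range. For $j<n$ it is classical that $I^j$ is resolved by a strand of the Koszul complex on the $l_k$. This resolution is not linear unless $\varphi$ is.

\begin{thmB}[Theorem \ref{main}]
Under the hypothesis of Theorem A, for every $j\ge n$ the ideal $I^j$ has a linear resolution, and $\dim_\kk (I^j)_{jd+i}=\chi_j(i)$ for $i\ge0$.
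\end{thmB}

For linear $\varphi$, see Bruns, Conca and Varbaro \cite{BCV}. For $n=2$ and balanced column degrees, Theorem B follows from the maximal rank theorem of Ballico and Ellia \cite{BE}.

We also prove both theorems for ideals generated in several degrees, provided that a fixed proportion of the generators have the least degree. This applies to general points in the plane. The theorem of Morey and Ulrich covers $N$ general points only when $N$ is a triangular number. H\`a \cite{Ha} pointed out how little is known for other $N$, and treated truncations of the ideal instead. For recent work on the relation type of plane points, see \cite{CKN}.

\begin{thmC}
For every $\varepsilon>0$ the following holds for all large $d$. Let $I$ be the ideal of $N=\binom{d+1}2+k$ general points of $\PP^2$, where $0\le k\le(1-\varepsilon)d$. Then $I$ has relation type three, and the minimal equations of $R[It]$ are those of Theorem \ref{main}. For $j\ge3$, the ideal $I^j$ has a linear resolution and equals the truncation $(I^{(j)})_{\ge jd}$ of the symbolic power. The ideal of the surface in $\PP^{d-k}$ parametrized by $I_d$ is generated by $\binom{d-k+3}3-\binom{3d+2}2+6N$ cubics. In particular, these statements hold for a set of integers $N$ of density one.
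\end{thmC}

The proofs replace symmetric powers of the two-term complex $\varphi$ by tensor powers. The advantage is that a tensor product depends only on the isomorphism classes of its factors, so the factors can be degenerated \emph{in different ways}. We construct a family of matrices that has $n+1$ independent limits, one for each factor. Each limit is assembled from pencils of square matrices of bounded size. For square matrices the problem becomes one about finite subschemes of $\PP^{n-1}$.

Section \ref{s2} fixes notation. Section \ref{s3} writes down the equations and reduces the theorems to the exactness of three kinds of complexes. Section \ref{s4} proves this exactness for square matrices, and Section \ref{s5} provides the passage to Hilbert--Burch matrices. Section \ref{s6} proves the main results.

\section{Preliminaries}\label{s2}

Throughout, $\m=(x_1,\dots,x_n)$ and $\PP=\PP^{n-1}$.

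\subsection{General matrices}
By a \emph{matrix} we mean a homogeneous map
\[
\psi:F=\bigoplus_kR(-d_k)\longrightarrow G=\bigoplus_rR(-c_r),\qquad 0\le c_r<d_k\ \text{ for all }r,k .
\]
We regard it as a complex in homological degrees $1$ and $0$. A row is \emph{low} if $c_r=0$. We write $G=G^0\oplus G^+$, where $G^0$ is spanned by the basis vectors of the low rows. We call $\psi$ \emph{linear} if all $d_k=1$. A \emph{zero column} is a matrix $R(-b)\to0$ with $b\ge1$.

The matrices of a given \emph{type} $(c_r;d_k)$ form a vector space. A statement holds for a \emph{general} matrix if it holds on a dense open subset. If $Z$ is a closed cone in a vector space $M$ and $M'\subset M$ is a linear subspace, then every component of $Z$ meets $M'$. Hence
\begin{equation}\label{cone}
\codim(Z,M)\ge\codim(Z\cap M',M').
\end{equation}

\subsection{Local cohomology of complexes}
Let $E=H^n_\m(R)$. We identify $E_{-n-i}$ with the dual space $R_i^*$, so that $(f\lambda)(g)=\lambda(fg)$. For a bounded complex $P$ of finitely generated graded free $R$-modules, the \v Cech complex gives a spectral sequence
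\begin{equation}\label{ss}
H^\nu_\m(H_k(P))\Longrightarrow H_{n-\nu+k}(E\otimes P).
\end{equation}

\begin{lemma}\label{hom}
Assume that $\dim H_k(P)\le\max\{k,1\}$ for $k\ge0$, and that $H_k(P)$ has finite length for $k<0$. Put $N=H_0(P)$.
\begin{enumerate}[(a)]
\item If $H^1_\m(N)_i=0$ and $H_k(P)_i=0$ for $k<0$, then $H_q(E\otimes P)_i=0$ for $q<n$.
\item If $H^0_\m(N)_1=R_1H^0_\m(N)_0$ and $H_k(P)=0$ for $k<0$, then $H_n(E\otimes P)_1=R_1H_n(E\otimes P)_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from \eqref{ss}. In (b), no nonzero differential leaves a term $H^k_\m(H_k(P))$. So $H_n(E\otimes P)$ maps onto $H^0_\m(N)$, and the kernel $W$ is filtered by quotients of the modules $H^k_\m(H_k(P))$ with $k\ge1$. A general linear form acts surjectively on each of these, because $\dim H_k(P)\le k$. Hence $W_1=R_1W_0$, and (b) follows.
\end{proof}

\section{Defining ideals and three test complexes}\label{s3}

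In this section $\varphi:F\to G$ is a general $m\times(m-1)$ matrix with $m_0>n$ low rows. Let $f_1,\dots,f_m$ be its signed maximal minors, $I$ the ideal they generate, and $d=\sum d_k-\sum c_r$. Degeneracy loci of general matrices have the expected codimension. Thus $F\to G^+$ is surjective on $\PP$, the cokernel of $\varphi$ is $I(d)$, and $I$ satisfies $G_n$. The last condition means that $I_{\mathfrak p}$ is generated by at most $\dim R_{\mathfrak p}$ elements for each prime $\mathfrak p\supset I$ of height less than $n$.

Grade $B$ by $\deg x_\alpha=(1,0)$ and $\deg T_r=(c_r,1)$. Let $S$ be the polynomial ring over $\kk$ in the $T_r$ with $r$ low. Let $\cK$ be the Koszul complex of $l_1,\dots,l_{m-1}$ over $B$, and let $\cK^{(j)}$ be its strand of $T$-degree $j$. Put $\cA=\cJ/(l_1,\dots,l_{m-1})\subset\Sym(I)$.

By $G_n$ and \cite{Av}, away from $\m$ the $l_k$ form a regular sequence and define the Rees algebra. So $\cA=H^0_\m(\Sym(I))$, and the higher homology of $\cK^{(j)}$ has finite length. By \eqref{ss} there are isomorphisms of bigraded $B$-modules
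\begin{equation}\label{loc}
H_q(E\otimes\cK)\cong H_\m^{n-q}(\Sym(I))\qquad(q\le n).
\end{equation}
For $j\le n$ the complex $\cK^{(j)}$ resolves $\Sym^j(I)$, by the acyclicity lemma. In particular $\cA_{*,j}=0$ for $j<n$. For every $j$, the Hilbert polynomial of $I^j(jd)$ is that of $\cK^{(j)}$, namely
\begin{equation}\label{chi}
\chi_j(i)=\sum_{|K|+|\gamma|=j}(-1)^{|K|}\binom{i-d_K-c\cdot\gamma+n-1}{n-1}.
\end{equation}
Here $K\subset\{1,\dots,m-1\}$, $d_K=\sum_{k\in K}d_k$, $\gamma\in\mathbb N^m$, and the binomial coefficients are polynomials in $i$.

We first describe the equations of $T$-degree $n$. The construction adapts the Morley forms of Jouanolou \cite{Jou}, which give the case $m=n+1$. Take new variables $y_1,\dots,y_n$ of degree $(1,0)$ and write
\[
l_k(x,T)-l_k(y,T)=\sum_{\alpha=1}^n(x_\alpha-y_\alpha)\,b_{\alpha k}(x,y,T)
\]
with $b_{\alpha k}$ bihomogeneous. For $|K|=n$, let $\Delta_K$ be the minor of $(b_{\alpha k})$ on the columns $K$. Let $\Lambda_i$ be the space of families $\lambda_K\in R^*_{d_K-n-i}$, alternating in the $n$ indices, such that
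\[
\sum_k\varphi_{rk}\,\lambda_{k,k_2,\dots,k_n}=0\qquad\text{for all }r,k_2,\dots,k_n .
\]
This is a linear system over $\kk$ whose coefficients are those of $\varphi$. The sum $\Lambda=\bigoplus\Lambda_i$ is the $R$-module $H_n(E\otimes\cK^{(n)})$. For $\lambda\in\Lambda_i$ put
\begin{equation}\label{glambda}
g_\lambda=\sum_{|K|=n}\lambda_K(\Delta_K)\in B_{i,n},
\end{equation}
where $\lambda_K$ is applied in the variables $y$ and is zero on forms of other degrees. If $\varphi$ is linear, the $g_\lambda$ are the linear combinations of the minors of Morey and Ulrich.

\begin{prop}\label{morley}
The map $\lambda\mapsto g_\lambda$ induces an isomorphism of $R$-modules $\Lambda\cong\cA_{*,n}$.
\end{prop}

\begin{proof}
Let the $y_\alpha$ act on $B\otimes_\kk E$ through $E$. Form the Koszul complex of this module on the elements $l_k(x,T)$ and $x_\alpha-y_\alpha$, with exterior variables $e_k$ and $\xi_\alpha$. Let $\mathcal D$ be its strand of $T$-degree $n$.

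The sequence $x-y$ is regular on $B\otimes_\kk E$, so setting $\xi=0$ and $x=y$ is a quasi-isomorphism $\mathcal D\to E\otimes\cK^{(n)}$. Since $\cK^{(n)}$ is acyclic, setting $e=0$ gives a quasi-isomorphism from $\mathcal D$ to the Koszul complex of $x-y$ on $\Sym^n(I)\otimes_\kk E$. The $n$th homology of the latter consists of the $R$-linear maps $R\to\Sym^n(I)$ that vanish in large degrees. Evaluation at $1$ identifies it with $\cA_{*,n}$.

The element $e_k'=e_k-\sum_\alpha b_{\alpha k}\xi_\alpha$ has boundary $l_k(y,T)$. Hence $\sum_Ke'_K\lambda_K$ is a cycle of $\mathcal D$ for $\lambda\in\Lambda$. Its images under the two identifications are $\lambda$ and $(-1)^ng_\lambda$.
\end{proof}

The real task is to show that no other equations are needed. For matrices $\psi_t:F_t\to G_t$, let $\TT=\TT(\psi_1,\dots,\psi_j)$ be their tensor product as complexes. Let $\TT^t\subset\TT$ be the subcomplex obtained by replacing the $t$th factor by $G_t^0$. Let $\sigma:\bigoplus_t\TT^t\to\TT$ be the sum of the inclusions.

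\begin{defn}
The \emph{test complexes} are the following complexes of finite-dimensional vector spaces:
\begin{align*}
\XX_{1,i}(\psi_1,\dots,\psi_n)&=(E\otimes\TT)_i&&(i\ge0),\\
\XX_{2,i}(\psi_1,\dots,\psi_{n+1})&=(E\otimes\Cone\sigma)_i&&(i=0,1),\\
\XX_3(\psi_1,\dots,\psi_n)&=\Cone\bigl(R_1\otimes(E\otimes\TT)_0\to(E\otimes\TT)_1\bigr).
\end{align*}
Here the subscripts on the right are internal degrees. We call $\XX_{1,i}$ \emph{good} if it is exact in homological degrees less than $n$. We call $\XX_{2,i}$ and $\XX_3$ \emph{good} if they are exact in homological degrees less than $n+1$. We say that $\XX_1$ or $\XX_2$ is good if this holds for all the indicated $i$.
\end{defn}

Test complexes commute with direct sums in each argument. Up to isomorphism, they depend only on the isomorphism class of each argument. Goodness is an open condition, and $\XX_{1,i}=0$ for large $i$.

\begin{prop}\label{criterion}
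Suppose that $\XX_1$ is good whenever each argument is $\varphi$ or the zero column $R(-1)\to0$, and that $\XX_2(\varphi,\dots,\varphi)$ is good. Then $I^j$ has a linear resolution for $j\ge n$, and $\cA$ is generated by $\cA_{*,n}$. If $\XX_3(\varphi,\dots,\varphi)$ is also good, then $\cA_{1,n}=R_1\cA_{0,n}$.
\end{prop}

\begin{proof}
Multiplication in $\cK$ maps the $j$th tensor power of $\varphi$ onto $\cK^{(j)}$, and this map of complexes splits in characteristic zero. The last assertion follows at once from \eqref{loc}. In the same way, goodness of $\XX_2$ makes $H_n(E\otimes\sigma)$ surjective in degrees $0$ and $1$, and so
\begin{equation}\label{next}
\cA_{i,n+1}=S_1\cA_{i,n}\qquad(i=0,1).
\end{equation}
Using $\XX_1$ with $q+1$ copies of $\varphi$ and $n-q-1$ zero columns, we get
\begin{equation}\label{first}
H_q(E\otimes\cK)_{i,q+1}=0\qquad(q<n,\ i\ge q+1-n).
\end{equation}

We propagate these statements by a Castelnuovo--Mumford argument. Put $\overline\cK=\cK\otimes_S\kk$. Its strand $\overline\cK{}^{(j)}$ is the $j$th symmetric power of the complex $F\to G^+$. As this map is surjective on $\PP$, the homology of the strand has finite length except in homological degree $j$. Its $H_0$ is a quotient of $\Sym^jG^+$, which vanishes in degrees less than $j$. So \eqref{ss} gives
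\begin{equation}\label{bar}
H_q(E\otimes\overline\cK)_{i,j}=0\quad\text{for }j>q,\text{ provided that }q<n,\text{ or }q=n\text{ and }i\le1 .
\end{equation}

Fix $i$ and put $H_q=H_q(E\otimes\cK)_{i,*}$. This is a graded $S$-module in degrees at least $q$. Since $(E\otimes\cK)_{i,*}$ is a complex of free $S$-modules, there is a spectral sequence
\[
\Tor^S_\nu(H_q,\kk)\Longrightarrow H_{\nu+q}(E\otimes\overline\cK)_{i,*}.
\]
Suppose that $H_{q'}$ is concentrated in degree $q'$ for all $q'<q$. The differentials into $H_q\otimes_S\kk$ come from the modules $\Tor^S_{q+1-q'}(H_{q'},\kk)$, which are concentrated in degree $q+1$. Therefore, in the cases listed in \eqref{bar}, $H_q$ is generated in degrees at most $q+1$.

By \eqref{first} and induction on $q$, it follows that $H_q$ is concentrated in degree $q$ when $q<n$ and $i\ge q+1-n$. By \eqref{loc}, $H^\nu_\m(I^j(jd))_i=0$ for $\nu\ge1$, $i\ge1-\nu$ and $j\ge n$. So $I^j$ has a linear resolution for $j\ge n$. Taking $q=n$ and using \eqref{next}, we also see that $\cA_{i,*}$ is generated over $S$ by $\cA_{i,n}$ for $i=0,1$.

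Let $\cJ'$ be generated by the $l_k$ and $\cJ_{*,n}$. We have shown that $\cJ'_{i,*}=\cJ_{i,*}$ for $i\le1$. Since $I^n$ is generated in degree $nd$, each monomial of degree $n$ in the $T_r$ is congruent modulo $\cJ'$ to an element of $R\otimes S_n$. Repeating this substitution gives $B_{*,j}=R\otimes S_j+\cJ'_{*,j}$ for $j\ge n$. The kernel of $R\otimes S_j\to I^j(jd)$ is generated in degrees $0$ and $1$, because $I^j$ is linearly presented. Hence $\cJ'=\cJ$.
\end{proof}

\section{Square matrices}\label{s4}

We show that test complexes of suitable square matrices are good outside a set of codimension $n+2$. It is important that the sizes of these matrices will not depend on the degrees of their entries.

\begin{lemma}\label{det}
Among the $s\times s$ matrices of a given type, those that are singular at $\kappa\le s$ given distinct points of $\PP$ have codimension at least $\kappa$. In particular, those that are singular along a given subvariety of positive dimension have codimension at least $s$.
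\end{lemma}

\begin{proof}
Choose linear forms $h,v$ such that $\theta=v/h$ takes distinct finite values at the points. For $g\in\kk[z]$ of degree less than $\kappa$, take the matrix of multiplication by $g$ on $\kk[\theta][z]/(z^s-\theta)$ in the basis $1,\dots,z^{s-1}$. Its entries have degree at most one in $\theta$. Multiplying entry $(r,k)$ by $h^{d_k-c_r}$, we obtain a $\kappa$-dimensional space of matrices of the given type. The matrix of $g$ is singular at one of the points $P$ only if $g$ has a root $z$ with $z^s=\theta(P)$. For $g\ne0$ this cannot happen at all $\kappa$ points. Now apply \eqref{cone}.
\end{proof}

Let $\psi$ be a square matrix with cokernel sheaf $\cE$ on $\PP$. For a finite subscheme $\Gamma$, put $\cE_\Gamma=\cE\otimes\cO_\Gamma$. If $\psi$ is linear, its columns define elements of
\[
H^0(\Omega_\PP(1)\otimes\cE_\Gamma)=\ker\bigl(R_1\otimes H^0(\cE_\Gamma)\to H^0(\cE_\Gamma(1))\bigr).
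\]

\begin{defn}
The matrix $\psi$ \emph{separates} $\Gamma$ if
\begin{enumerate}[(i)]
\item the basis vectors of $G^0$ span $H^0(\cE_\Gamma)$ over $\kk$, and
\item in case $\psi$ is linear, its columns span $H^0(\Omega_\PP(1)\otimes\cE_\Gamma)$ over $\kk$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{sep}
Let $\Gamma$ have length $w$. Among the $s\times s$ matrices of a given type with $u$ low rows, those that do not separate $\Gamma$ have codimension at least $u-n^2w^2$.
\end{lemma}

\begin{proof}
Dehomogenize by a linear form that has no zero on $\Gamma$. Then the image of $R_1$ in $A=H^0(\cO_\Gamma)$ contains $1$ and generates $A$ as an algebra, and $H^0(\cE_\Gamma)$ is the cokernel of $\psi:A^s\to A^s$.

For a finite $A$-module $W$, a homomorphism $H^0(\cE_\Gamma)\to W$ is a row $\lambda\in W^s$ with $\lambda\psi=0$. Let $L$ be the $\kk$-span of the entries of $\lambda$. The rows $\lambda\in W^s$ with $\dim L=\rho$ form a variety of dimension at most $s\rho+(\dim W)^2$. For fixed $\lambda$, the equation $\lambda\psi=0$ imposes at least $\dim R_1L$ linear conditions on each of the $s$ columns. We have $\dim R_1L\ge\rho$, with equality only if $L$ is a submodule.

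Take $W=A^*$. If (i) fails, there is $\lambda\ne0$ with $\lambda\psi=0$ and $\lambda_r(1)=0$ for all low $r$. If $L$ is not a submodule, $\lambda$ imposes at least $s\rho+s$ conditions on $\psi$. If $L$ is a submodule, evaluation at $1$ is nonzero on $L$. Then such $\lambda$ depend on at most $s\rho-u+w^2$ parameters, and each imposes at least $s\rho$ conditions. In both cases the matrices in question have codimension at least $u-w^2$.

Now let $\psi$ be linear. Take $W=(R_1\otimes A)^*$, and define $\tau:R_1\otimes W\to\kk$ by $\tau(x\otimes\omega)=\omega(x\otimes1)$. Every functional on $R_1\otimes H^0(\cE_\Gamma)$ has the form $\tau\circ(1\otimes\lambda)$ for a homomorphism $\lambda$. If (ii) fails, some such functional kills the columns but does not factor through multiplication. Then either $L$ is not a submodule, or the restriction of $\tau$ to $R_1\otimes L$ does not factor through multiplication. In both cases the map $(\mathrm{mult},\tau):R_1\otimes L\to W\oplus\kk$ has rank at least $\rho+1$. It kills the image of every column, so $\lambda$ imposes at least $s\rho+s$ conditions. The codimension is therefore at least $s-n^2w^2$.
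\end{proof}

\begin{prop}\label{blocks}
Given $n$ and $e\ge1$, there are multiples $s_1\mid s_2\mid\dots\mid s_{n+1}$ of $e$ with the following property. Call a square matrix a \emph{$t$-block} if its size lies in $[s_t,2s_t)$ and it has at least $s_t/e$ low rows. Let $M_t$ be the space of $t$-blocks of any fixed type. Then all $(\psi_t)\in M_1\times\dots\times M_{n+1}$ outside a subset of codimension at least $n+2$ satisfy the following conditions, where $\delta_t=\det\psi_t$.
\begin{enumerate}[(1)]
\item Any $n-1$ of the $\delta_t$ form a regular sequence.
\item Each $\psi_t$ separates each reduced point of $\PP$.
\item $\psi_n$ separates $\Gamma_n=V(\delta_1,\dots,\delta_{n-1})$, and $\psi_{n+1}$ separates $\Gamma_{n+1}=V(\delta_t\delta_{t'}:t<t'\le n)$.
\end{enumerate}
\end{prop}

\begin{proof}
The conditions are constructible, so we may estimate codimensions fiber by fiber. Put $s_1=\dots=s_{n-1}=e(n+1)^2$. Every component of a complete intersection of at most $n-2$ hypersurfaces in $\PP$ has positive dimension. Choosing the matrices one at a time, we see from Lemma \ref{det} that (1) fails in codimension at least $s_1$. By Lemma \ref{sep}, (2) fails in codimension at least $(n+1)^2-n^2-(n-1)=n+2$.

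Let $t\in\{n,n+1\}$, suppose that $s_{t-1}$ is chosen, and put $N=(2s_{t-1})^{n-1}$. We first bound the lengths of the components of $\Gamma_t$. Select $n-1$ of the forms $\delta_1,\dots,\delta_{t-1}$. For $P\in\PP$, let $Z_P$ be the set of tuples for which the selected forms generate an ideal of $\cO_P$ of colength larger than $N$, possibly infinite. This can be tested modulo $\m_P^{N+1}$, so $Z_P$ is a closed cone.

Choose a linear form $h$ with $h(P)\ne0$. Consider the subspace of tuples in which each entry $(r,k)$ is $h^{d_k-c_r-1}$ times a linear form. Near $P$, their determinants agree up to units with those of linear matrices, and the selected ones among these have degrees less than $2s_{t-1}$. By B\'ezout's theorem, such a tuple lies in $Z_P$ only if these determinants fail to be a regular sequence. By the estimate for (1) and by \eqref{cone}, $\codim Z_P\ge s_1$. Hence $\bigcup_PZ_P$ has codimension at least $s_1-(n-1)\ge n+2$.

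Fix $\psi_1,\dots,\psi_{t-1}$ outside these sets. Each selected ideal contains $\m_P^N$ for every $P$. When $t=n+1$, the ideal of $\Gamma_{n+1}$ contains the product of the $n$ selected ideals. So in both cases $\Gamma_t$ is finite, and its components have length at most $w=(nN)^{n-1}$.

By Lemma \ref{det}, outside codimension $n+2$ in $M_t$ the form $\delta_t$ vanishes at no more than $n+1$ points of $\Gamma_t$. Only the components at these points matter for separation. There are finitely many unions of at most $n+1$ components, and each has length at most $(n+1)w$. By Lemma \ref{sep}, it suffices to take for $s_t$ a multiple of $s_{t-1}$ with $s_t/e\ge n^2(n+1)^2w^2+n+2$.
\end{proof}

\begin{thm}\label{square}
Let $\psi_1,\dots,\psi_{n+1}$ satisfy conditions (1)--(3) above, and replace any of them by zero columns. Then $\XX_1$ and $\XX_2$ are good. If all rows are low, then $\XX_3$ is good provided that one of its arguments is linear or a zero column, or that $V(\delta_1,\dots,\delta_n)=\emptyset$.
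\end{thm}

\begin{proof}
Let $z$ be the number of zero columns among the arguments of the complex under discussion. We use repeatedly that $H^0$ is exact on sheaves of finite support. By (2), $G_t^0$ generates $\cE_t$.

\smallskip
\emph{The complex $\XX_1$.} The complex $\TT$ is zero in homological degrees less than $z$. Its homology is supported where the $n-z$ remaining determinants vanish, so it has dimension at most $\max\{z,1\}$ by (1). Thus Lemma \ref{hom} applies to $\TT$. If $z>0$, then $N=H_0(\TT)=0$, and we are done.

If $z=0$, the sheaf associated to $N$ is $\cN=\cE_1\otimes\dots\otimes\cE_n$. It is a quotient of
\[
G_1^0\otimes\dots\otimes G_{n-1}^0\otimes(\cE_n)_{\Gamma_n}.
\]
By (3), $N_0\to H^0(\cN)$ is surjective. Multiplying by powers of a linear form that has no zero on $\Gamma_n$, we get $H^1_\m(N)_i=0$ for $i\ge0$, as required.

\smallskip
\emph{The complex $\XX_3$.} Since $\XX_1$ is good, by Lemma \ref{hom}(b) it suffices to show that $H^0_\m(N)_1=R_1H^0_\m(N)_0$. We may assume that $z=0$. We claim that $\ker(R_1\otimes N_0\to N_1)$ maps onto $H^0(\Omega_\PP(1)\otimes\cN)$.

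This is clear if $\cN=0$. If $\psi_n$ is linear, it follows from the surjection above and part (ii) of separation for $\Gamma_n$. If $\psi_t$ is linear for some $t<n$, then by (2) its columns generate the sheaf $\Omega_\PP(1)\otimes\cE_t$. So $\Omega_\PP(1)\otimes\cN$ is a quotient of
\[
F_t(1)\otimes\bigotimes_{t'\ne t,n}G_{t'}\otimes(\cE_n)_{\Gamma_n},
\]
and the claim follows from part (i) of separation for $\Gamma_n$.

Now lift an element of $H^0_\m(N)_1$ to $R_1\otimes N_0$. By the claim, we can change the lift so that it maps to zero in $R_1\otimes H^0(\cN)$. It then lies in $R_1\otimes H^0_\m(N)_0$.

\smallskip
\emph{The complex $\XX_2$.} We apply Lemma \ref{hom}(a) to the complex $P$ with $P_k=(\Cone\sigma)_{k+1}$. The module $H_{-1}(P)$ is a quotient of $\bigotimes_tG_t^+$, so it vanishes in degrees $0$ and $1$. Where two of the determinants are invertible, $\TT$ and all the $\TT^t$ are exact. By (1), every $H_k(P)$ has dimension at most $\max\{z',1\}$, where $z'=\min\{z,n\}$.

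On $\PP$, the map $F_t\to G_t^+$ is surjective. So $\psi_t$ is quasi-isomorphic to its subcomplex of vector bundles $\mathcal F_t\to G_t^0$, where $\mathcal F_t=\psi_t^{-1}(G_t^0)$. We compute the homology sheaves of $P$ with these subcomplexes. Then $\sigma$ is surjective in homological degrees at most $n$. Hence, for $k<n$, the $k$th homology sheaf of $P$ is a quotient of that of $\ker\sigma$. As $\ker\sigma$ is zero in degrees less than $z$, the module $H_k(P)$ has finite length for $k<z'$. This verifies the dimension hypothesis of Lemma \ref{hom} and settles the case $z>0$.

Let $z=0$. Put $V=\{v\in\kk^{n+1}:\sum v_t=0\}$, $V_t=\{v\in V:v_t=0\}$ and $\mathcal G=\bigotimes_tG_t^0$. The zeroth homology sheaf of $\ker\sigma$ is
\[
\cH=(\mathcal G\otimes V)\Big/\sum_t\Bigl(\psi_t(\mathcal F_t)\otimes\bigotimes_{t'\ne t}G^0_{t'}\Bigr)\otimes V_t .
\]
The constant sections of $\mathcal G\otimes V$ are cycles of $P$ of internal degree zero. It suffices to show that they span $H^0(\cH)$, since then $H^1_\m(H_0(P))_i=0$ for $i\ge0$ as before.

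Since $n\ge2$, we have $V=V_t+V_{t'}$ for $t\ne t'$. So $\delta_t\delta_{t'}$ kills $\cH$, and $\cH$ is a sheaf on $\Gamma_{n+1}$. Let $\cH'$ be the image of $\mathcal G\otimes V_{n+1}$ in $\cH$. It is a quotient of $G_1^0\otimes\dots\otimes G^0_n\otimes(\cE_{n+1})_{\Gamma_{n+1}}\otimes V_{n+1}$, so by (3) constant sections span $H^0(\cH')$. Each $V_t$ with $t\le n$ maps onto $V/V_{n+1}\cong\kk$, so $\cH/\cH'\cong\cN\otimes G_{n+1}^0$. Constant sections span $H^0(\cH/\cH')$ by the first part of the proof.
\end{proof}

\section{Banded matrices and their degenerations}\label{s5}

Let $\psi(u)=u_0\psi'+u_1\psi''$ be a pencil of $s\times s$ matrices $F\to G$. Multiplication by $\psi(u)$ defines a matrix
\[
\psi^{[p]}:F\otimes\kk[u_0,u_1]_{p-1}\to G\otimes\kk[u_0,u_1]_p,\qquad
\psi^{[p]}=\begin{bmatrix}\psi'&&\\ \psi''&\ddots&\\ &\ddots&\psi'\\ &&\psi''\end{bmatrix}.
\]
It has $s$ more rows than columns. The next lemma rests on the isomorphism $\cZ\cong\wedge^{\rho-1}\cZ^*\otimes\det\cZ$ for a bundle of rank $\rho$. This isomorphism underlies the construction of equations in \cite{KM}. Using it to bound regularity is an idea of Gruson, Lazarsfeld and Peskine \cite{GLP}.

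\begin{lemma}\label{pencil}
Let $\XX$ be a test complex. Let some of its arguments move independently in pencils, and keep the others fixed. Suppose that $\XX$ is good at every point of the product $Y$ of the projective lines that parametrize the pencils. If $p$ is at least the total dimension of $\XX$, then $\XX$ is good when each pencil $\psi_t(u)$ is replaced by $\psi_t^{[p]}$.
\end{lemma}

\begin{proof}
Regard each pencil as a map $F_t\otimes\cO(-1)\to G_t\otimes\cO$ on its own line. We obtain a complex $\mathcal X$ on $Y$ whose terms are sums of line bundles with all degrees in $\{0,-1\}$. Put $\mathcal L=\cO_Y(p,\dots,p)$. The complex in the conclusion is $H^0(\mathcal X\otimes\mathcal L)$.

By hypothesis, $\mathcal X$ is a right resolution of a vector bundle $\cZ$, the kernel of its top differential. The terms of $\mathcal X\otimes\mathcal L$ have no higher cohomology. So it suffices to show that $\cZ\otimes\mathcal L$ has none. We may assume that $\cZ$ has rank $\rho>0$.

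The dual of $\mathcal X$ is a finite left resolution of $\cZ^*$ by sums of line bundles with nonnegative degrees. The degrees of $\det\cZ$ are at least $-\dim\XX$, so $\det\cZ\otimes\mathcal L$ also has nonnegative degrees. Therefore $(\cZ^*)^{\otimes(\rho-1)}\otimes\det\cZ\otimes\mathcal L$ has a finite left resolution by such sums, and it has no higher cohomology. In characteristic zero, $\cZ\otimes\mathcal L$ is a direct summand of this bundle.
\end{proof}

We now pass from independent arguments to equal ones. The tool is a convex weight function, as in toric degenerations.

\begin{lemma}\label{diag}
Let $\varphi_1,\dots,\varphi_{n+1}$ be matrices of the same type. Suppose that there are integers $w>0$ and $\pi(r)$ such that entry $(r,k)$ of $\varphi_t$ is zero unless
\[
(t-1)w<k-\pi(r)<tw .
\]
If a test complex $\XX(\varphi_1,\varphi_2,\dots)$ is good, then $\XX(\varphi,\varphi,\dots)$ is good for a general $\varphi$ of this type. The same holds if some arguments are replaced by a zero column in both the hypothesis and the conclusion.
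\end{lemma}

\begin{proof}
Put $\omega_t(v)=tv-\binom t2w$ and $\omega=\max_t\omega_t$. Since $\omega_{t+1}(v)-\omega_t(v)=v-tw$, on the interval $(t-1)w<v<tw$ the maximum is attained only by $\omega_t$. For $\epsilon\in\kk^*$, define $\varphi(\epsilon)$ and $\varphi_t(\epsilon)$ by multiplying entry $(r,k)$ of $\varphi_1+\dots+\varphi_{n+1}$ by
\[
\epsilon^{\omega(k-\pi(r))}\qquad\text{and}\qquad\epsilon^{(\omega-\omega_t)(k-\pi(r))},
\]
respectively. Then $\varphi_t(\epsilon)$ is polynomial in $\epsilon$, and $\varphi_t(0)=\varphi_t$. By openness, $\XX(\varphi_1(\epsilon),\varphi_2(\epsilon),\dots)$ is good for some $\epsilon\ne0$.

As $\omega_t$ is affine, $\varphi_t(\epsilon)$ arises from $\varphi(\epsilon)$ by rescaling rows and columns. So the two are isomorphic for every $t$, and $\XX(\varphi(\epsilon),\varphi(\epsilon),\dots)$ is good. We conclude by openness once more. Zero columns are simply kept fixed in this argument.
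\end{proof}

\section{The main result and applications}\label{s6}

We keep the notation of Section \ref{s3}, and let $\ell$ be the number of indices $k$ with $d_k=1$. If $\ell>0$, then all rows are low. Theorems A and B are the case $e=1$ of the following result.

\begin{thm}\label{main}
For $n\ge2$ and $e\ge1$ there is a constant $C=C(n,e)$ with the following property. Let $\varphi$ be a general $m\times(m-1)$ matrix of type $(c_r;d_k)$, with all $d_k\le a$ and with $m_0\ge m/e$ low rows. Suppose that some value $b$ occurs at least $Ca^{n-1}$ times among the $d_k$. Then:
\begin{enumerate}[(1)]
\item For $j\ge n$, the ideal $I^j$ has a linear resolution, and $\dim_\kk(I^j)_{jd+i}=\chi_j(i)$ for $i\ge0$.
\item The ideal $\cJ$ is minimally generated by the $l_k$ and the forms $g_\lambda$, where $\lambda$ runs through a minimal homogeneous generating set of $\Lambda$.
\item These $g_\lambda$ fall into three groups:
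\[
\def\arraystretch{1.4}
\begin{array}{c|c}
\text{bidegree}&\text{number of elements}\\ \hline
(0,n)&\binom{m_0+n-1}{n}-\chi_n(0)\\ \hline
(1,n)&\beta\\ \hline
(c\cdot\gamma,n)&\text{one for each monomial }T^\gamma\notin S\text{ with }|\gamma|=n
\end{array}
\]
Here $0\le\beta\le n\chi_n(0)-\chi_n(1)$. If $\ell<n$, then $\beta=n\chi_n(0)-\chi_n(1)-\ell\binom{m+n-2}{n-1}$. If $\ell\ge Ca^{n-1}$, then $\beta=0$, so $I$ is of fiber type.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition \ref{blocks} with $2e$ in place of $e$, and put
\[
s=s_{n+1},\qquad D=4n+1,\qquad p=(n+2)(4s)^{n+1}\bigl((n+1)a\bigr)^{n-1}.
\]
Choose $C$, independent of $a$, so that $Ca^{n-1}\ge2eD(p+1)s$. Then $m_0\ge D(p+1)s+m/(2e)$, and in particular $m_0>n$.

\smallskip
\emph{Step 1: the matrices $\varphi_t$.} Order the columns so that the first $D(p+1)s$ of them have $d_k=b$. Order the rows so that they begin with $D$ strips of $(p+1)s$ low rows each. At least $s$ rows remain, and we order them so that any $2e$ consecutive ones include a low row. For $1\le t\le n+1$, let $\varphi_t$ be the block diagonal matrix of the given type made of the following pieces, in this order:
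\begin{itemize}
\item $4s(t-1)$ zero columns;
\item $D$ matrices of the form $\Psi^{[p]}$, where each $\Psi$ is a direct sum of $s/s_t$ general pencils of $s_t\times s_t$ matrices with entries of degree $b$;
\item general $t$-blocks, filling the remaining rows;
\item zero columns, filling the remaining columns.
\end{itemize}
The third item is possible because every integer at least $s_t$ is a sum of integers in $[s_t,2s_t)$. The first two items use at most $4ns+Dps\le D(p+1)s$ columns. The first three use $4s(t-1)+m-Ds\le m-1$ columns. So $\varphi_t$ is well defined. All pencils and blocks are chosen independently.

Number the strips $0,\dots,D-1$. Let $\nu(r)$ be the number of the strip that contains row $r$, and put $\nu(r)=D$ for the remaining rows. A nonzero entry $(r,k)$ of $\varphi_t$ satisfies
\[
\bigl|k-4s(t-1)-(r-\nu(r)s)\bigr|<2s .
\]
So the hypothesis of Lemma \ref{diag} on the entries holds with $w=4s$ and $\pi(r)=r-\nu(r)s-2s$.

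\smallskip
\emph{Step 2: the test complexes are good.} Each $\varphi_t$ is isomorphic to a direct sum of zero columns, of $t$-blocks, and of matrices $\psi^{[p]}$ with $\psi$ a pencil of $t$-blocks. For each $t$, choose one of these summands or the zero column $R(-1)\to0$. Wherever a zero column is chosen, also take an auxiliary general $t$-block.

At most $n+1$ pencils are involved, and the exceptional set in Proposition \ref{blocks} has codimension at least $n+2$. Since the pencils and blocks are general, conditions (1)--(3) of that proposition hold at \emph{every} point of the product of the pencils. By Theorem \ref{square}, $\XX_1$ and $\XX_2$ are good at every such point. If $b=1$, so is $\XX_3$. Indeed, the pencils are then linear, and the determinants of $n$ fixed general blocks have no common zero.

At such a point, each test complex is a sum of at most $(n+2)(4s)^{n+1}$ graded pieces of $E$. Each piece is dual to some $R_i$ with $i<(n+1)a$. So the total dimension is at most $p$. By Lemma \ref{pencil}, the test complexes of the chosen summands are good.

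By additivity and Lemma \ref{diag}, a general $\varphi$ satisfies the hypotheses of Proposition \ref{criterion}, including the one on $\XX_3$ if $b=1$. This gives (1), because the local cohomology of $I^j(jd)$ vanishes in nonnegative degrees. Together with Proposition \ref{morley} and the vanishing of $\cA_{*,j}$ for $j<n$, it also gives (2).

\smallskip
\emph{Step 3: the count.} Compare the surjection $B_{*,n}\to I^n(nd)$ with a minimal free cover. We get $\cJ_{*,n}=B'\oplus Z$, where $B'$ is a free direct summand of $B_{*,n}$ and $Z$ is the first syzygy module of $I^n(nd)$. By (1), the degrees of a basis of $B'$ are given by the first and third lines of the table, and $Z$ is minimally generated by $n\chi_n(0)-\chi_n(1)$ elements of degree one.

We must work modulo the products $T^\gamma l_k$ with $|\gamma|=n-1$. These lie in $\m B'\oplus Z$, and they lie in $\m\cJ_{*,n}$ unless $d_k=1$. This proves the table, with $\beta$ equal to the codimension in $Z_1$ of the span of the products with $d_k=1$. If $\ell\ge Ca^{n-1}$, we may take $b=1$. Then $\cA_{1,n}=R_1\cA_{0,n}$, so $\beta=0$.

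Finally, let $0<\ell<n$, and number the linear columns $1,\dots,\ell$. We show that the products are independent in $Z_1$. A dependence is a family $Q_k\in S_{n-1}$ with
\[
\sum_{k\le\ell}Q_k(f)\,\frac{\partial l_k}{\partial x_\alpha}(f)=0\qquad\text{for all }\alpha .
\]
The $n\times\ell$ matrix $\bigl((\partial l_k/\partial x_\alpha)(f)\bigr)$ has rank $\ell$ for general $\varphi$. Indeed, this is an open condition, and it holds when $l_k=x_{k+1}T_m-x_1T_k$ for $k\le\ell$ and $l_k=x_1^{d_k}T_k$ for $k>\ell$. Hence $Q_k(f)=0$, and $Q_k=0$ because $\cJ_{0,n-1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By \cite{GM}, the minimal free resolution of $I(d)$ has the form
\begin{align*}
0\to R(-1)^{d-2k}\oplus R(-2)^k&\to R^{d+1-k}&&\text{if }2k\le d,\\
0\to R(-2)^k&\to R^{d+1-k}\oplus R(-1)^{2k-d}&&\text{if }2k\ge d .
\end{align*}
The matrices of this type form an irreducible variety that dominates the Hilbert scheme of $N$ points. So a general set of points is defined by a general matrix. Choose an integer $e\ge1/\varepsilon$. Then $m_0=d+1-k\ge m/e$, and some column degree occurs at least $d/3$ times. Thus Theorem \ref{main} applies with $n=3$ and $a=2$ when $d\ge12\,C(3,e)$.

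Here $\chi_3(0)=\binom{3d+2}2-6N$. The ideal of the surface is $\cJ_{0,*}$, and it is nonzero, so the relation type is exactly three. The saturation of $I^j$ is $I^{(j)}$, and the two agree in degrees at least $jd$ because $I^j$ is $jd$-regular. Letting $\varepsilon$ tend to zero gives the statement on density.
\end{proof}

The next result shows that the order $a^{n-1}$ in Theorem \ref{main} is the correct one.

\begin{prop}\label{sharp}
Let $\varphi$ be general, with all rows low and $d_1\le\dots\le d_{m-1}$. If $n<m\le d_1\cdots d_{n-1}+n-1$, then $\cJ_{0,n}=0$. Consequently $\cJ$ has a minimal generator of $T$-degree larger than $n$.
\end{prop}

\begin{proof}
The second statement follows from the first, since $\cJ_{0,*}\ne0$ for $m>n$. Linear independence of the monomials of degree $n$ in the maximal minors is an open condition, so one example suffices. Take $l_k=v_kT_m-h_kT_k$ with general $v_k,h_k\in R_{d_k}$. Then $f_k/f_m=\theta_k$, where $\theta_k=v_k/h_k$.

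Suppose that $Q(\theta_1,\dots,\theta_{m-1})=0$ for a nonzero polynomial $Q$ of degree at most $n$. After multiplying by a monomial, we may assume that $Q$ has degree $n$. Choose a monomial $\theta^\eta$ of degree $n-1$ that divides a term of degree $n$, and a set $K$ of $n-1$ indices that contains the support of $\eta$. Write $Q=\sum_\gamma\theta^\gamma Q_\gamma$, where $\gamma$ is supported on $K$ and $Q_\gamma$ involves only the other variables.

The scheme $\Gamma=V(h_k:k\in K)$ consists of at least $d_1\cdots d_{n-1}\ge m-n+1$ reduced points. At each of them, the functions $1/\theta_k$ with $k\in K$ are local coordinates, and the other $\theta_k$ are regular. Laurent expansion shows first that the constants $Q_\gamma$ with $|\gamma|=n$ vanish, and then that $Q_\eta$ vanishes on $\Gamma$. By the choice of $\eta$, it follows that $Q_\eta$ is a nontrivial linear relation on $\Gamma$ among $1$ and the $m-n$ functions $\theta_k$ with $k\notin K$. But quotients of forms of any fixed positive degree span all functions on a finite set. So these $m-n+1$ functions are independent on $\Gamma$ for general $v_k,h_k$, a contradiction.
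\end{proof}

Two problems remain open.

\begin{question}
\begin{enumerate}[(1)]
\item In Theorem \ref{main}, is $\beta=\max\bigl\{0,\ n\chi_n(0)-\chi_n(1)-\dim_\kk(l_1,\dots,l_{m-1})_{1,n}+\dim_\kk U\bigr\}$ computable from the degrees alone for $n\le\ell<Ca^{n-1}$? That is, what is the dimension of $U=R_1\cJ_{0,n}\cap(l_1,\dots,l_{m-1})_{1,n}$?
\item What is the relation type of a general matrix with all column degrees $a$ when $m$ lies between $n+1$ and $Ca^{n-1}$? A count of dimensions suggests that it is at most $j$ once $m^{j-n+1}$ is large compared with $a^{n-1}$.
\end{enumerate}
\end{question}

\end{document}
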